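\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\Diamond}
\newcommand{\SL}{\lambda_{\mathrm{SL}}}
\newcommand{\RL}{\lambda_{\mathrm{SRL}}}
\newcommand{\JL}{\lambda_{\mathrm{SJL}}}
\newcommand{\ML}{\lambda_{\mathrm{ML}}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\ret}{\kw{return}\,}
\newcommand{\map}{\kw{map}\,}
\newcommand{\incl}{\kw{incl}\,}
\newcommand{\ev}{\kw{ev}}
\newcommand{\enc}{\kw{enc}}
\newcommand{\dec}{\kw{dec}}
\newcommand{\true}{\kw{true}}
\newcommand{\false}{\kw{false}}
\newcommand{\id}{\kw{id}}
\newcommand{\bind}{\mathbin{\gg\!\!=}}
\newcommand{\lett}[2]{\kw{let}\ #1=#2\ \kw{in}\ }
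\newcommand{\letm}[2]{\kw{letmap}\ #1=#2\ \kw{in}\ }
\newcommand{\ite}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Rel}{\mathcal R}
\newcommand{\Sim}{\mathcal S}

\title{Complete Models of Lax Modal Lambda Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lax modal lambda calculi are the languages of strong functors, strong pointed
functors, strong semimonads and strong monads. Valliappan proved their
equational theories complete for the class of all proof-relevant
possible-world models, and left the case of sum types open. In this article,
we determine exactly which classes of models are complete, for all four
calculi, both without and with sums and the empty type. Without sums, it is
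enough to be complete at a single type, which for monads and semimonads is
$\D\D1\to\D1$, and one explicit sequence of finite frames with one world is
complete. With sums, a class is complete exactly when it can tell apart
certain first-order trees of effects. It follows that the state monads, with
and without failure, are complete for the monadic metalanguage with sums, and
that each calculus with sums has a single complete frame with covers, although
finite frames no longer suffice.
\end{abstract}

\section{Introduction}

The lax modality $\D$ of intuitionistic modal logic is governed by three
axioms:
\[
\kw S: A\times\D B\to\D(A\times B)\qquad
\kw R: A\to\D A\qquad
\kw J: \D\D A\to\D A .
\]
Read as types, these are the operations of a strong monad, and their proofs
are the terms of Moggi's monadic metalanguage $\ML$~\cite{Moggi}.
Valliappan~\cite{Val} introduced three further calculi: $\SL$ for $\kw S$
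alone, $\RL$ for $\kw S$ and $\kw R$, and $\JL$ for $\kw S$ and $\kw J$. He
proved that all four calculi normalize, and deduced a completeness theorem:
two terms are provably equal if they agree in every proof-relevant
possible-world model.

The countermodel in that proof is made of syntax. It has a world for every
context, and it changes with the calculus. Two questions remain.
\begin{enumerate}
\item Which models are needed for completeness? Are finite frames enough? Is
  any of the monads used in programming enough?
\item What happens in the presence of sums? This is left open
  in~\cite[Section~6]{Val}, where it is observed that Kripke's clause for
  disjunction makes $\D$ distribute over it.
\end{enumerate}
Our objective is to answer both by a necessary and sufficient condition for
completeness that applies to an arbitrary class of categorical models.

For the first question, we construct one sequence of \emph{finite frames with
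one world} that is complete for all four calculi (Theorem~\ref{thm:finite}).
The proof shows that a class of models is complete if and only if it is
complete at the type
\[
U=(\iota\to\D\iota)\to(\D\iota\to\iota)\to\iota\to\iota .
\]
For $\JL$ and $\ML$ the type $\D\D1\to\D1$ will do
(Theorem~\ref{thm:test}): a model that distinguishes the proofs of this one
instance of $\kw J$ distinguishes all proofs.

For the second question, we add sums and the empty type with their full
$\beta\eta$-laws. We define an explicit family of Boolean terms, called
\emph{probes}, each of which says that a finite set of trees of effects can
be decoded. We prove that every unprovable equation reduces to the statement
that some probe is false (Theorem~\ref{thm:sep}). Hence a class of models is
complete if and only if it passes every probe (Theorem~\ref{thm:main}). For
example, a monad $T$ on sets is complete at the types that do not mention $0$
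if and only if, for each $n$, some binary operation $b\in T2$ gives distinct
values in $T1$ to the binary trees of height at most $n$. We apply the
criterion to state, to continuations, and to possible-world semantics with
sums.

\section{Overview of lax modal lambda calculi}

This section recalls what we need from~\cite{Val}.

\subsection{Syntax and normal forms}

Types are given by $A,B::=\iota\mid 1\mid A\times B\mid A\to B\mid\D A$. Each
calculus extends the simply-typed lambda calculus by some of the rules
\[
\frac{\Gamma\vdash t:A}{\Gamma\vdash\ret t:\D A}\quad
\frac{\Gamma\vdash t:\D A\quad\Gamma,x:A\vdash u:B}
     {\Gamma\vdash\letm xt u:\D B}\quad
\frac{\Gamma\vdash t:\D A\quad\Gamma,x:A\vdash u:\D B}
     {\Gamma\vdash\lett xt u:\D B}.
\]
The calculus $\SL$ has $\kw{letmap}$. To this $\RL$ adds $\kw{return}$ and
$\JL$ adds $\kw{let}$. The calculus $\ML$ has $\kw{return}$ and $\kw{let}$,
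and there $\letm xt u$ abbreviates $\lett xt\ret u$. Throughout, $L$ is one of
the four. We say that $L$ \emph{has} $\kw R$ if it has $\kw{return}$, and
\emph{has} $\kw J$ if it has $\kw{let}$.

Write $\map f\,t$ for $\letm xt f\,x$ and $t\bind f$ for $\lett xt f\,x$.
Provable equality $\approx$ is generated by $\beta\eta$ and those of the
following laws that can be stated in $L$:
\begin{align*}
\map\id\,t&\approx t &
\map g\,(\map f\,t)&\approx\map(g\circ f)\,t\\
\map f\,(\ret t)&\approx\ret(f\,t) &
(\map f\,t)\bind g&\approx t\bind(g\circ f)\\
\map g\,(t\bind f)&\approx t\bind(\map g\circ f) &
(t\bind f)\bind g&\approx t\bind\lambda x.\,(f\,x\bind g)\\
\ret t\bind f&\approx f\,t. &&
\end{align*}
In particular, an equation provable in $L$ is provable in $\ML$.
\emph{Neutral terms} $n$ and \emph{normal forms} $M$ are the well-typed terms
of $L$ given by
\begin{align*}
n&::=x\mid\kw{fst}\,n\mid\kw{snd}\,n\mid n\,M\\
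M&::=n\ (\text{of type }\iota)\mid()\mid(M,M')\mid\lambda x.\,M
   \mid\ret M\mid\letm xn M\mid\lett xn M .
\end{align*}

\begin{theorem}[Valliappan {\cite[Section~5]{Val}}]\label{thm:norm}
Every term of $L$ is provably equal to a normal form.
\end{theorem}

\subsection{Models and frames}

A \emph{model} of $\SL$, $\RL$, $\JL$ or $\ML$ is a cartesian closed category
with, respectively, a strong functor, strong pointed functor, strong semimonad
or strong monad. An equation is \emph{valid} in a model if it holds under
every \emph{valuation}, that is, every choice of an object for $\iota$.
Provable equations are valid. A class of models is \emph{complete at} $A$ if
every equation between closed terms of type $A$ that is valid in all its
members is provable. It is \emph{complete} if it is complete at every type.
Open terms are covered by $\lambda$-abstraction.

A (proof-relevant) \emph{frame} consists of a category of worlds, with
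hom-sets $R_i(w,w')$ and diagrammatic composition $i;j$, of sets $R_m(w,v)$,
and of two operations. The first is $\kw{incl}:R_m(w,v)\to R_i(w,v)$. The
second, called $\kw{factor}$ in~\cite{Val}, takes $i\in R_i(w,w')$ and
$m\in R_m(w,v)$ to a world $v'$ and elements $i\cdot m\in R_m(w',v')$ and
$i^m\in R_i(v,v')$. The laws are
\begin{gather*}
\id\cdot m=m,\qquad \id^m=\id,\qquad (i;j)\cdot m=j\cdot(i\cdot m),\qquad
(i;j)^m=i^m;j^{i\cdot m},\\
i;\incl(i\cdot m)=\incl m;i^m .
\end{gather*}
If $L$ has $\kw R$, an $L$-frame also has elements $\varepsilon\in R_m(w,w)$
with $i\cdot\varepsilon=\varepsilon$, $i^\varepsilon=i$ and
$\incl\varepsilon=\id$. If $L$ has $\kw J$, it has an associative product
$R_m(w,v)\times R_m(v,v')\to R_m(w,v')$ with
\[
i\cdot(mm')=(i\cdot m)(i^m\cdot m'),\qquad i^{mm'}=(i^m)^{m'},\qquad
\incl(mm')=\incl m;\incl m' .
\]
For $\ML$, the elements $\varepsilon$ are units of the product. A frame is
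\emph{finite} if it has finitely many worlds and all the sets $R_i(w,w')$ and
$R_m(w,v)$ are finite.

The covariant presheaves on an $L$-frame form a model of
$L$~\cite[Section~4]{Val}. Writing $p|i$ for transport along $i$, we have
$(\D P)_w=\sum_vR_m(w,v)\times P_v$ and $(m,p)|i=(i\cdot m,\,p|i^m)$. Further,
$\sem{\ret t}\gamma=(\varepsilon,\sem t\gamma)$. If $\sem t\gamma=(m,p)$ and
$q=\sem u(\gamma|\incl m,\,p)$, then
\[
\sem{\letm xt u}\gamma=(m,q),\qquad
\sem{\lett xt u}\gamma=(mm',q')\ \text{ where }q=(m',q').
\]

Section~\ref{sec:finite} treats these four calculi. Section~\ref{sec:sums}
adds sums, and Section~\ref{sec:sep} characterizes the complete models of the
extended calculi.

\section{Completeness in finite frames}\label{sec:finite}

We separate normal forms in three steps. A definable function turns a normal
form into its syntax tree, a second one prints the tree as a word, and a
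finite frame reads the word.

\medskip\noindent\emph{Quoting}.
Fix variables $g:\iota\to\D\iota$, $h:\D\iota\to\iota$ and $c:\iota$. The
\emph{codes} are the terms $a:\iota$ of $L$ given by the following grammar,
where $v$ ranges over variables of type $\iota$:
\[
a::=v\mid h\,K\qquad K::=\ret a\mid\letm v{g\,a}a'\mid\lett v{g\,a}K .
\]
Write $\langle a\mid v.\,a'\rangle$ for $h\,(\letm v{g\,a}a')$, and write it as
$a\bullet a'$ when $v$ is not free in $a'$. Define terms $\dn_B:B\to\iota$ and
$\up_B:\iota\to B$, both the identity at $\iota$, by
\begin{align*}
\dn_1t&=c & \up_1a&=()\\
\dn_{B\times C}t&=\dn_B(\kw{fst}\,t)\bullet\dn_C(\kw{snd}\,t) &
\up_{B\times C}a&=(\up_B(a\bullet c),\ \up_C(a\bullet(c\bullet c)))\\
\dn_{B\to C}t&=\langle c\mid v.\,\dn_C(t\,(\up_Bv))\rangle &
\up_{B\to C}a&=\lambda y.\,\up_C(a\bullet\dn_By)\\
\dn_{\D B}t&=h\,(\map\dn_B\,t) & \up_{\D B}a&=\map\up_B\,(g\,a).
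\end{align*}
Put $\kw{quote}_A=\lambda t.\,\lambda g\,h\,c.\,\dn_At:A\to U$.

\begin{lemma}[Quoting]\label{lem:quote}
There is an injection $M\mapsto\code M$ from closed normal forms of type $A$
to codes such that $\kw{quote}_A\,M\approx\lambda g\,h\,c.\,\code M$.
\end{lemma}
\begin{proof}
Give each variable $y$ a fresh partner $\hat y:\iota$, and define
\begin{gather*}
\code y=\hat y,\qquad \code{\kw{fst}\,n}=\code n\bullet c,\qquad
\code{\kw{snd}\,n}=\code n\bullet(c\bullet c),\qquad
\code{n\,M}=\code n\bullet\code M,\\
\code{()}=c,\qquad\code{(M,M')}=\code M\bullet\code{M'},\qquad
\code{\lambda y.\,M}=\langle c\mid\hat y.\,\code M\rangle .
\end{gather*}
For $M$ of modal type put $\code M=h\,M^\circ$, where
$(\ret M)^\circ=\ret\code M$ and
\begin{align*}
(\letm yn M)^\circ&=\letm{\hat y}{g\,\code n}\code M,\\
(\lett yn M)^\circ&=\lett{\hat y}{g\,\code n}M^\circ .
\end{align*}
Let $\rho$ substitute $\up\hat y$ for each free variable $y$. A simultaneous
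induction gives $n\rho\approx\up\code n$, $\dn(M\rho)\approx\code M$, and
$\map\dn\,(M\rho)\approx M^\circ$ for modal $M$. The non-modal cases are
$\beta$-steps. The modal cases use the laws for $\kw{map}$; for instance,
\[
\map\dn\,\bigl(\lett y{\map\up\,(g\,\code n)}t\bigr)\approx
\lett{\hat y}{g\,\code n}\map\dn\,(t[\up\hat y/y]).
\]

For injectivity, we show by simultaneous induction that in a given context a
neutral term is determined by its code, and a normal form by its code and
type. A neutral term is a variable exactly when its code is. Otherwise its
code is $\code n\bullet a$. This determines $n$, whose type tells us whether
the last step is a projection or an application, and then $a$ determines the
projection or the argument. The outer constructor of a normal form is
determined by its type, or by $M^\circ$ if the type is modal, and the codes of
its parts can be read off. In the cases of $\kw{letmap}$ and $\kw{let}$ we
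recover $n$ first, which gives the type of the bound variable.
\end{proof}

\noindent\emph{Printing}.
A \emph{word} is a sequence of letters $v$ and $\nu v$ that ends in a letter
of the first kind. Here $v$ ranges over variables of type $\D1$, and $\nu v$
binds $v$ to its right. Words are taken up to renaming of bound variables. Fix
$x:\D\D1$ and write $t;u$ for $\lett{\_}{t}u$. We read words as terms of type
$\D1$: the word $v\,W$ is $v;W$, and $\nu v\,W$ is $\lett vx W$. By
associativity, $W;W'\approx W\,W'$ when no variable is captured. Define
$\kw{print}:U[\D1/\iota]\to\D\D1\to\D1$ by
\begin{gather*}
\kw{print}=\lambda u\,x.\ \lett\ell x\lett rx\lett cx u\,G\,H\,c,\\
\text{where}\quad G=\lambda a.\,(\ell;a;x)\quad\text{and}\quad
H=\lambda t.\,\lett at(r;a).
\end{gather*}
We use this term in $L$ if $L$ has $\kw J$, and in $\ML$ otherwise.

\begin{lemma}[Printing]\label{lem:print}
There is an injection $a\mapsto W_a$ from codes with no free variables other
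than $g,h,c$ to closed words, such that
$\kw{print}\,((\lambda g\,h\,c.\,a)[\D1/\iota])\approx\lambda x.\,W_a$.
\end{lemma}
\begin{proof}
Put $W_a=\nu\ell\ \nu r\ \nu c\ p(a)$, where
\begin{gather*}
p(v)=v,\qquad p(h\,K)=p(K),\qquad p(\ret a)=r\ p(a),\\
p(\lett v{g\,a}K)=\ell\ p(a)\ \nu v\ p(K),\qquad
p(\letm v{g\,a}a')=\ell\ p(a)\ \nu v\ r\ p(a').
\end{gather*}
The equation follows by induction, because $H\,(\ret a)\approx r;a$ and
\begin{align*}
H\,(\lett v{G\,a}K)&\approx\ell;a;\lett vx H\,K,\\
H\,(\letm v{G\,a}a')&\approx\ell;a;\lett vx(r;a').
\end{align*}
The word $p(a)$ is in Polish notation, with $\ell$ binary, $r$ unary and the
other variables nullary. It therefore determines $a$, up to exchanging
$\letm v{g\,a}a'$ with $\lett v{g\,a}\ret a'$. The latter term exists only in
$\ML$, where the two are the same.
\end{proof}

\noindent\emph{The frames $\mathfrak F_N$}.
Let $N\geq1$. The frame $\mathfrak F_N$ has one world. Its set $R_i$ consists
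of the maps $i:\{0,\dots,N\}\to\{0,\dots,N\}$ with $i(k)\geq k$ for all $k$.
We think of them as renamings of de Bruijn indices, with $N$ standing for
overflow. Let $s(k)=\min(k+1,N)$, and define $i^+\in R_i$ by $i^+(0)=0$ and
$i^+(k+1)=s(i(k))$ for $k<N$. Since all members of $R_i$ fix $N$, the map
$i^+$ is the unique one that fixes $0$ and satisfies $s;i^+=i;s$. Hence
$\id^+=\id$ and $(i;j)^+=i^+;j^+$.

For a string $m$ over $\{\nu,0,\dots,N\}$, let $|m|_\nu$ be the number of
occurrences of $\nu$. Let $\incl m$ be the $|m|_\nu$-th power of $s$, let
$i^m$ be the result of applying $(-)^+$ to $i$ that many times, and put
\[
i\cdot\varepsilon=\varepsilon,\qquad i\cdot(k\,m)=i(k)\,(i\cdot m),\qquad
i\cdot(\nu\,m)=\nu\,(i^+\cdot m).
\]
The set $R_m$ consists of these strings under concatenation, with two strings
identified if they have the same truncation to length $N$ and the same value
of $\min(|m|_\nu,N)$.

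\begin{lemma}[Reading]\label{lem:read}
$\mathfrak F_N$ is a finite $\ML$-frame. If $W\neq W'$ are closed words of
length less than $N$, then $\sem{\lambda x.\,W}\neq\sem{\lambda x.\,W'}$ in
$\mathfrak F_N$.
\end{lemma}
\begin{proof}
Before the identification, the frame laws follow by induction on strings from
$\id^+=\id$, $(i;j)^+=i^+;j^+$ and $s;i^+=i;s$. The identification has
finitely many classes, and it is respected by concatenation and by
$i\cdot(-)$. It is also respected by $\incl m$ and $i^m$: if $|m|_\nu\geq N$,
then the former is constantly $N$ and the latter is the identity.

We identify $\sem{\D1}$ with $R_m$ and $\sem{\D\D1}$ with $R_m\times R_m$. The
element $\xi=(\nu,0)$ is fixed by every transport, since $i^+(0)=0$. Let
$\gamma$ send $x$ to $\xi$, and the variable with de Bruijn index $k$ to the
letter $\min(k,N)$; only the binders $\nu v$ count towards indices. Transport
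along $\incl k=\id$ leaves $\gamma$ unchanged. Transport along $\incl\nu=s$
raises all indices, and the newly bound variable receives the letter $0$. By
induction, $\sem W\gamma$ is thus the de Bruijn form of $W$ with its indices
capped at $N$. For closed words of length less than $N$, neither the cap nor
the identification loses information.
\end{proof}

\begin{theorem}[Completeness of finite one-world frames]\label{thm:finite}
Let $\Gamma\vdash t,u:A$ in $\SL$, $\RL$, $\JL$ or $\ML$. If $t\not\approx u$,
then $\sem t\neq\sem u$ in $\mathfrak F_N$ under the valuation
$\iota\mapsto\sem{\D1}$, for all sufficiently large $N$.
\end{theorem}
\begin{proof}
We may assume that $t$ and $u$ are closed and, by Theorem~\ref{thm:norm}, that
they are distinct normal forms. By Lemmas~\ref{lem:quote} and~\ref{lem:print},
the terms
\begin{equation}\label{eq:printed}
\kw{print}\,((\kw{quote}_A\,t)[\D1/\iota])\quad\text{and}\quad
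\kw{print}\,((\kw{quote}_A\,u)[\D1/\iota])
\end{equation}
are provably equal to $\lambda x.\,W$ and $\lambda x.\,W'$ for distinct closed
words $W$ and $W'$. By Lemma~\ref{lem:read} they differ in $\mathfrak F_N$ for
large $N$. Hence so do $t[\D1/\iota]$ and $u[\D1/\iota]$.
\end{proof}

\begin{theorem}[Complete models without sums]\label{thm:test}
A class of models of $L$ is complete if and only if it is complete at $U$. If
$L$ has $\kw J$, then it is complete if and only if it is complete at
$\D\D1\to\D1$.
\end{theorem}
\begin{proof}
Let $t\not\approx u$ be closed terms of type $A$. The terms~\eqref{eq:printed}
differ in a model, so they are not provably equal, and neither are
$\kw{quote}_A\,t$ and $\kw{quote}_A\,u$. A class that validates $t=u$
identifies the latter pair, and also the pair~\eqref{eq:printed} if $L$ has
$\kw J$. It is therefore incomplete at the stated types.
\end{proof}

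Theorem~\ref{thm:finite} cannot be improved to one finite frame, or to
ordinary Kripke frames.

\begin{proposition}[Incomplete frames]
No finite set of finite frames is complete. No class of frames whose sets
$R_i(w,w')$ have at most one element is complete.
\end{proposition}
\begin{proof}
In a finite frame, the type $(\D1\to\D1)\to\D1\to\D1$ has finitely many global
elements, whatever the valuation. But its Church numerals are pairwise
unequal, as the writer monad on $(\mathbb N,+)$ shows. For the second claim,
consider the terms
\[
\letm yx\letm zx y\qquad\text{and}\qquad\letm yx\letm zx z
\]
in context $x:\D\iota$. They are distinct normal forms, so the proof of
Theorem~\ref{thm:finite} separates them. At $x=(m,p)$, with $i=\incl m$ and
$m'=i\cdot m$, their values are $(m,(m',p|\incl m'))$ and $(m,(m',p|i^m))$.
The arrows $\incl m'$ and $i^m$ are parallel, hence equal in such a frame.
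\end{proof}

\section{The calculi with sums}\label{sec:sums}

The calculus $L^+$ extends $L$ by types $0$ and $A+B$, with their usual terms
and $\beta$-laws, and the $\eta$-laws
\[
u\approx\kw{abort}\,t\quad(t:0),\qquad
u[t/x]\approx\kw{case}\ t\ \kw{of}\
(\kw{inj}_i\,y\mapsto u[\kw{inj}_i\,y/x])_{i=1,2}.
\]
Its models are the models of $L$ that have finite coproducts. A type is
\emph{$0$-free} if $0$ does not occur in it, and $2=1+1$ is the type of
Booleans. We call the fragment without $\D$, over any number of base types,
the \emph{pure} calculus.

\begin{theorem}[Scherer~\cite{Scherer}]\label{thm:scherer}
If two terms of the pure calculus are not $\beta\eta$-equal, then their
set-theoretic interpretations differ under some assignment of finite, possibly
empty, sets to the base types.
\end{theorem}

In the next section we will simulate finite countermodels inside an arbitrary
model. Here we obtain those countermodels, by representing $\D$ with
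continuations in the manner of Filinski~\cite{Fil94}. The logical relation
treats sums as in Fiore and Simpson~\cite{FS}.

\begin{lemma}[Finite countermodels]\label{lem:fin}
Let $t\not\approx u$ be closed terms of type $A$ in $L^+$. Then
$\sem t\neq\sem u$ in some model $T$ on the category of finite sets, under
some valuation $V$. If $A$ is $0$-free, then $V$ and all the sets $TX$ can be
taken to be nonempty.
\end{lemma}
\begin{proof}
\emph{The translation}. Let $\D B_1,\dots,\D B_p$ be the modal subformulas of
$A$. Take fresh base types $P_j,Q_j$ for $1\leq j\leq p$, and put
\[
D^{\kw m}_jX=(X\to P_j)\to Q_j,\qquad D^{\kw b}_jX=(X\to Q_j)\to Q_j .
\]
Let $DX$ be the product of the following types: every $D^{\kw m}_jX$ if
$L\neq\ML$, and every $D^{\kw b}_jX$ if $L$ has $\kw J$. We write
$\alpha^\kappa_j$ for the components of $\alpha:DX$. For $\RL$ only, take
fresh variables $\rho_j:P_j\to Q_j$. Define those of the following operations
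that $L$ requires:
\begin{align*}
(\kw{map}_D\,f\,\alpha)^\kappa_j&=\lambda k.\,\alpha^\kappa_j(k\circ f) &
(\kw{return}_D\,x)^{\kw m}_j&=\lambda k.\,\rho_j(k\,x)\\
(\alpha\bind_Df)^\kappa_j&=
  \lambda k.\,\alpha^{\kw b}_j(\lambda x.\,(f\,x)^\kappa_j\,k) &
(\kw{return}_D\,x)^{\kw b}_j&=\lambda k.\,k\,x .
\end{align*}
They satisfy the laws of $L$ by $\beta\eta$-conversion. Replacing $\D$ by $D$
translates $t$ and $u$ into pure terms $t^*$ and $u^*$. We claim that
$t^*\not\approx u^*$.

Write $(-)^\sharp$ for the translation followed by the substitution
$P_j:=B_j$, $Q_j:=\D B_j$, $\rho_j:=\kw{return}$. Until the claim is proved, $D$
denotes the substituted operator. Define $\sigma:\D X\to DX$ by
$(\sigma y)^{\kw m}_j=\lambda k.\,\map k\,y$ and
$(\sigma y)^{\kw b}_j=\lambda k.\,y\bind k$. The laws of $L$ give
\begin{gather*}
\sigma(\map f\,y)\approx\kw{map}_D\,f\,(\sigma y),\qquad
\sigma(\ret x)\approx\kw{return}_D\,x,\\
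\sigma(y\bind f)\approx\sigma y\bind_D(\sigma\circ f).
\end{gather*}
At $X=B_j$ the term $\sigma$ has a left inverse $\pi_j$, given by
$\pi_j\alpha=\alpha^{\kw b}_j\,\kw{return}$ for $\ML$ and by
$\pi_j\alpha=\alpha^{\kw m}_j\,\id$ otherwise. For subformulas $B$ of $A$,
define $\kw{into}_B:B\to B^\sharp$ and $\kw{out}_B:B^\sharp\to B$. They are
identities at $\iota,0,1$, they are given by the functorial actions of
$\times,+,\to$ at those types, and
\[
\kw{into}_{\D B_j}=\sigma\circ\map\kw{into}_{B_j},\qquad
\kw{out}_{\D B_j}=\pi_j\circ\kw{map}_D\,\kw{out}_{B_j}.
\]
The claim follows once we show that $\kw{out}_A\,t^\sharp\approx t$ for all
closed $t:A$.

\emph{The logical relation}. For all types $B$ we define relations
$\Rel_B(\Gamma)$ between terms $\Gamma\vdash a:B$ and
$\Gamma\vdash a':B^\sharp$, taken up to $\approx$. Call such a family
\emph{local} if it is closed under two rules:
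\begin{itemize}
\item if $\Gamma\vdash n:0$, then all pairs are related in $\Gamma$;
\item if $\Gamma\vdash n:C_1+C_2$ and $a_i,a_i'$ are related in $\Gamma,y:C_i$
  for $i=1,2$, then $\kw{case}\ n\ \kw{of}\ (\kw{inj}_i\,y\mapsto a_i)_i$ and
  $\kw{case}\ n\ \kw{of}\ (\kw{inj}_i\,y\mapsto a'_i)_i$ are related in
  $\Gamma$.
\end{itemize}
Here and below $n$ is an arbitrary term. At $\iota,0,1$ the relation is
$\approx$. At products it is componentwise. Two functions are related if they
take related arguments to related results in every larger context. The family
$\Rel_{B+C}$ is the least local one containing the pairs
$(\kw{inj}_i\,a,\kw{inj}_i\,a')$ with $a,a'$ related. The family $\Rel_{\D B}$
is the least local one containing those of the following pairs that exist in
$L$, where $\Gamma\vdash n:\D C$ and $C$ is any type:
\begin{align*}
&(\ret a,\ \kw{return}_D\,a') &&\text{for }(a,a')\in\Rel_B(\Gamma),\\
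&(\letm yn a,\ \kw{map}_D\,(\lambda y.\,a')\,(\sigma n))
  &&\text{for }(a,a')\in\Rel_B(\Gamma,y:C),\\
&(\lett yn a,\ \sigma n\bind_D\lambda y.\,a')
  &&\text{for }(a,a')\in\Rel_{\D B}(\Gamma,y:C).
\end{align*}
Every $\Rel_B$ is closed under weakening. It is also local, since projection
and application commute with $\kw{case}$.

By induction on terms, a term and its translation take related substitutions
to related results. The case of $\kw{abort}$ is the first locality rule. For
$\kw{case}$, $\kw{map}$ and $\bind$, use an inner induction on the derivation
that relates the scrutinees. The elimination commutes with the locality rules
by the $\eta$-laws, and with the three modal rules by the laws of $L$, which
hold for both $\D$ and $D$. Under $\bind$, the first modal rule disappears and
the second becomes the third. In particular $t$ is related to $t^\sharp$.

We now prove, by induction on the subformula $B$ of $A$, that
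\[
\text{(i) }a\text{ is related to }\kw{into}_B\,a,\qquad
\text{(ii) if }a\text{ is related to }a'\text{, then }\kw{out}_B\,a'\approx a.
\]
The cases of $\iota,0,1,\times$ are immediate. At a function type, (i) follows
from (ii) at the domain and (i) at the codomain. For (ii), apply the two
functions to a fresh variable $y$ and to $\kw{into}\,y$. At a sum, (i) follows
from locality and (ii) by induction on derivations. At $\D B_j$, (i) is the
second modal rule with $n=a$ and premise $(y,\kw{into}\,y)$. For (ii),
induction on derivations and the equations for $\sigma$ give
$\kw{map}_D\,\kw{out}_{B_j}\,a'\approx\sigma a$, to which we apply $\pi_j$.
This proves the claim.

\emph{The model}. By Theorem~\ref{thm:scherer}, there are finite sets for the
base types, and values for the $\rho_j$, at which $t^*$ and $u^*$ differ.
Interpreted at these data, $D$ is a model $T$ on finite sets in which $t$ and
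$u$ denote $\sem{t^*}$ and $\sem{u^*}$.

If $A$ is $0$-free, add a new point to the set of each base type. Relate the
new interpretation of the pure calculus to the old by the logical relation
that is the identity on old points. At $0$-free types, the new set is nonempty
and the relation is a partial surjection onto the old set. This follows by
induction, as in~\cite{Friedman}: a function is lifted by choosing preimages,
and is given arbitrary values on unrelated arguments. Hence the closed terms
$\lambda\vec\rho.\,t^*$ and $\lambda\vec\rho.\,u^*$ still differ in the new
interpretation, where $V$ and all $TX$ are nonempty.
\end{proof}

\section{Separation, completeness and incompleteness results}\label{sec:sep}

We regard a finite set $X$ as a type, namely the sum of $|X|$ copies of $1$,
and its elements as closed terms. We write $[t_x]_{x}:X\to C$ for definition
by cases. By the $\eta$-laws, $f\approx[f\,x]_x$ for every $f:X\to C$. Every
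function between finite sets, in any number of arguments, is definable by
cases.

\medskip\noindent\emph{Trees}.
A \emph{signature} $\Sigma$ is a set of symbols $s$, each with a finite
ordered set $|s|$ as its arity. Suppose that each symbol is also a term
$s:\D|s|$, and let $c$ assign terms of type $C$ to the elements of a set $Y$.
We define the set $F_\Sigma Y$ of \emph{trees} $\theta$ with leaves in $Y$,
and terms $\ev(\theta,c):\D C$, as follows. The index $a$ ranges over $|s|$.
\[
\begin{array}{lll}
\text{tree }\theta&\text{present if}&\ev(\theta,c)\\\hline
y\quad(y\in Y)&L\text{ has }\kw R&\ret c(y)\\
s\langle y_a\rangle_a\quad(y_a\in Y)&L\neq\ML&\map[c(y_a)]_a\ s\\
s(\theta_a)_a\quad(\theta_a\in F_\Sigma Y)&L\text{ has }\kw J&
  s\bind[\ev(\theta_a,c)]_a
\end{array}
\]
A tree of the first kind has height $0$, and one of the second kind has height
$1$. For finite $Y$ we write $\ev\,\theta$ for $\ev(\theta,\id):\D Y$. Note
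that in $\JL$ a nullary symbol $e$ gives two different trees $e\langle\rangle$
and $e()$.

The functor $F_\Sigma$ is a model of $L^+$ on sets, which we call the
\emph{free model}. Its $\kw{map}$ relabels leaves, and $\theta\bind\kappa$
replaces $y$ by $\kappa(y)$ and $s\langle y_a\rangle_a$ by $s(\kappa(y_a))_a$.
Induction on trees gives
\begin{equation}\label{eq:ev}
\begin{aligned}
\map f\,\ev(\theta,c)&\approx\ev(\theta,f\circ c),\\
\ev(\theta,c)\bind f&\approx\ev(\theta\bind\kappa,c')
 \quad\text{if }f\,c(y)\approx\ev(\kappa(y),c')\text{ for all }y.
\end{aligned}
\end{equation}
The same holds for any congruence containing $\approx$. It also holds for the
corresponding evaluation $\ev_T$ in a model $T$ on sets or finite sets, given
elements of the sets $T|s|$.

\begin{definition}[Probes]
Let $n\geq1$. If $L$ has $\kw J$, let $Y=1$ and let $\Sigma$ consist of one
binary symbol $b$. Otherwise let $Y=2$ and let $\Sigma$ consist of $n$-ary
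symbols $b_1,\dots,b_n$. Let $\Theta\subseteq F_\Sigma Y$ be the finite set of
trees of height at most $n$. The probe $\chi_n$ is the term
\[
(s:\D|s|)_{s\in\Sigma},\ d:\D Y\to\Theta\ \vdash\
\bigwedge_{\theta\in\Theta}\bigl(d\,(\ev\,\theta)=\theta\bigr):2 .
\]
There are three further kinds of probe.
\begin{itemize}
\item $\chi_n^k$ is $\chi_n$ with a variable $k:\D0\to0$ added to its context.
\item $\chi_n^e$ is defined like $\chi_n$, after adding to $\Sigma$ one
  nullary symbol $e$ if $L$ has $\kw J$, and nullary symbols $e_1,\dots,e_n$
  otherwise.
\item If $L$ lacks $\kw R$, then $\chi^\emptyset$ is the term
  $k:\D1\to0\vdash\true:2$.
\end{itemize}
A model \emph{passes} a probe $\chi$ if the equation $\chi=\false$ is not
valid in it. A class passes $\chi$ if one of its members does.
\end{definition}

Thus a model $T$ on sets passes $\chi_n$ or $\chi^e_n$ exactly when the symbols
can be interpreted so that $\ev_T$ is injective on $\Theta$. It passes
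$\chi_n^k$ when it passes $\chi_n$ and $T\emptyset=\emptyset$, and it passes
$\chi^\emptyset$ when $T1=\emptyset$.

\begin{lemma}[Free models]\label{lem:free}
Every probe is passed by the free model on its signature, which for
$\chi^\emptyset$ is the empty signature. Hence no probe is provably equal to
$\false$.
\end{lemma}
\begin{proof}
Interpret $s$ as $s\langle a\rangle_a$, or as $s(a)_a$ in $\ML$. Then each tree
evaluates to itself. Without nullary symbols $F_\Sigma\emptyset$ is empty, and
without $\kw R$ the set $F_\emptyset1$ is empty.
\end{proof}

The next lemma says that the symbols of the probes can imitate any finite
signature.

\begin{lemma}[Coding]\label{lem:code}
Let $\Sigma$ be a finite signature. For sufficiently large $n$, let $\Sigma'$
be the signature of $\chi_n^e$ if $\Sigma$ has nullary symbols, and that of
$\chi_n$ otherwise. One can substitute terms over $\Sigma'$ for the symbols of
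$\Sigma$ so that the following holds. For every finite set $X$ there are
finitely many terms $\omega:\D X\to\D Y$ over $\Sigma'$, and jointly injective
maps $\bar\omega:F_\Sigma X\to F_{\Sigma'}Y$, with
$\omega\,(\ev\,\theta)\approx\ev(\bar\omega\theta)$ for all $\theta$. If $L$ has
$\kw J$, these data do not depend on $n$.
\end{lemma}
\begin{proof}
Suppose that $L$ lacks $\kw J$. Take $n$ at least as large as $|\Sigma|$ and
all arities. Replace the $i$-th symbol $s$ by $e_i$ if it is nullary, and
otherwise by $\map q\,b_i$ for a surjection $q:n\to|s|$. Let the terms $\omega$
be $\map f$ for all $f:X\to2$. The corresponding map $\bar\omega$ sends a leaf
$x$ to $f(x)$, and $s\langle x_a\rangle_a$ to $e_i\langle\rangle$ or
$b_i\langle f(x_{q(j)})\rangle_j$. These maps are jointly injective.

Suppose that $L$ has $\kw J$. Write $p*q$ both for the tree $b(p,q)$ and for
the term $b\bind[p,q]$. By the laws of $L$, the operations $\map f$ and
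$(-)\bind f$ distribute over $*$. Put
\[
p^1=p,\qquad p^{i+1}=p*p^i,\qquad
\lfloor p_1,\dots,p_r\rfloor=p_1*(p_2*\cdots*p_r),
\]
with $*$ associating to the right. For trees and $i,j\geq2$, the equation
$p^i=q^j$ implies $p=q$, by comparing left subtrees, and then $i=j$, by
comparing sizes. Choose distinct integers $\#s,\#x\geq2$ for $s\in\Sigma$ and
$x\in X$, with $\#s$ independent of $X$. Replace a nullary symbol $s$ by
$e^{\#s}$, and a symbol with arity $\{1,\dots,r\}$, where $r\geq1$, by
\[
\lfloor\map(\lambda\_.\,1)\,b,\ \dots,\ \map(\lambda\_.\,r)\,b\rfloor^{\#s}.
\]
Let $z\in F_{\Sigma'}1$ be the tree with root $b$ and two leaves, and put
$\omega_1\,y=y\bind[\ev(z^{\#x})]_x$. Since
$(\map(\lambda\_.\,a)\,b)\bind f\approx(f\,a)^2$, we have
$\omega_1(\ev\,\theta)\approx\ev(\bar\omega_1\theta)$ for the map given by
\begin{gather*}
\bar\omega_1x=z^{\#x},\qquad \bar\omega_1(s())=e()^{\#s},\\
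\bar\omega_1(s(\theta_1,\dots,\theta_r))=
\lfloor(\bar\omega_1\theta_1)^2,\dots,(\bar\omega_1\theta_r)^2\rfloor^{\#s},
\end{gather*}
where $s\langle x_a\rangle_a$ is treated like $s(x_a)_a$. The tree
$\bar\omega_1\theta$ determines the root label of $\theta$ and the images of
its children. By induction it determines $\theta$, except that in $\JL$ it
does not distinguish the subtrees $s\langle\rangle$ and $s()$ for nullary $s$.

For $\JL$ we therefore add $\omega_2=\map(\lambda\_.\,())$. The map
$\bar\omega_2$ obeys the same recursion as $\bar\omega_1$ on trees with round
brackets. It sends $s\langle x_1,\dots,x_r\rangle$ to
$\lfloor z,\dots,z\rfloor^{\#s}$ for $r\geq1$, and $s\langle\rangle$ to
$e\langle\rangle^{\#s}$. By induction, it separates any two distinct trees
that differ only in the brackets of nullary symbols.
\end{proof}

\begin{lemma}[Deduction]\label{lem:ded}
Let $\Delta\vdash\chi,p,q:2$, and regard the variables of $\Delta$ as
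constants. If $p$ and $q$ are related by the least congruence containing
$\approx$ and $\chi=\true$, then $\chi\wedge p\approx\chi\wedge q$.
\end{lemma}
\begin{proof}
For terms of any type, write $p\sim q$ if $(\ite\chi pq)\approx q$. The
$\eta$-law for $2$ allows us to prove an equation by replacing chosen
occurrences of $\chi$ first by $\true$ and then by $\false$. This shows that
$\sim$ is an equivalence relation containing $\approx$, that $\chi\sim\true$,
and that
\[
\ite\chi{C[p]}{C[q]}\ \approx\ C[\ite\chi pq]
\]
for every term context $C$ that does not bind variables of $\Delta$. So $\sim$
is a congruence. For Booleans, $p\sim q$ gives
$\chi\wedge p\approx\chi\wedge(\ite\chi pq)\approx\chi\wedge q$.
\end{proof}

\begin{theorem}[Separation]\label{thm:sep}
Let $t\not\approx u$ be closed terms of type $A$ in $L^+$. There are a finite
set $V$, a probe $\Delta\vdash\chi:2$ and a term
$\Delta\vdash\kw{sep}:A[V/\iota]\to2$ such that
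\[
\kw{sep}\ t[V/\iota]\approx\chi\qquad\text{and}\qquad
\kw{sep}\ u[V/\iota]\approx\false .
\]
If $A$ is $0$-free, then $\chi$ can be taken to be some $\chi_n$.
\end{theorem}
\begin{proof}
Take $T$ and $V$ from Lemma~\ref{lem:fin}, and let $\sem-$ be the
interpretation in this model. We leave the substitution $[V/\iota]$ implicit.
Let $\mathcal X$ consist of the sets $\sem B$ such that $\D B$ is a subformula
of $A$. Let $\Sigma$ have one symbol of arity $X$ for each $X\in\mathcal X$ and
each element of $TX$, and interpret the symbol in $T$ as that element.

\emph{A theory that simulates $T$}. Extend $L^+$ by constants $s:\D|s|$ for
$s\in\Sigma$ and $d_X:\D X\to TX$ for $X\in\mathcal X$. Let $\equiv$ be the
congruence generated by $\approx$ and the axioms
\begin{equation}\label{eq:ax}
d_X\,(\ev\,\theta)\equiv\ev_T\,\theta\qquad
(X\in\mathcal X,\ \theta\in F_\Sigma X).
\end{equation}
For every type $B$, define a relation $\Sim_B$ between closed terms of type
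$B$, up to $\equiv$, and elements of $\sem B$. At $\iota$, $0$ and $1$ it
relates each element to itself as a term. At $\times$ and $\to$ it is defined
as usual for a logical relation. At sums it consists of the pairs
$(\kw{inj}_i\,p,\kw{inj}_i\,a)$ with $p$ related to $a$. Finally,
\[
\Sim_{\D B}=\{(\ev(\theta,\pi_1),\ \ev_T(\theta,\pi_2))\mid
\theta\in F_\Sigma(\Sim_B)\},
\]
where $\pi_1,\pi_2$ are the projections of $\Sim_B$. The modal operations
preserve these relations. For $\kw{return}$ take a leaf. For $\kw{map}$,
relabel $\theta$ by the pair of related functions and use~\eqref{eq:ev}. For
$\bind$, choose for each leaf $y$ a tree $\kappa(y)$ witnessing that the two
results are related, and use~\eqref{eq:ev} with $\theta\bind\kappa$. Induction
on terms now shows that $t$ is related to $\sem t$, and $u$ to $\sem u$.

For each subformula $B$ of $A$, we construct closed terms $\enc_B(a)$ related
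to $a$, for all $a\in\sem B$, and a closed term $\dec_B:B\to\sem B$ such that
$\dec_B\,p\equiv a$ whenever $(p,a)\in\Sim_B$. At $\iota,0,1$ use identities,
and at $\times,+$ work componentwise. At function types, put
\[
\enc_{B\to C}(\varphi)=[\enc_C(\varphi(a))]_a\circ\dec_B,
\]
and let $\dec_{B\to C}\,f$ compute, by cases, the element of $\sem{B\to C}$
whose table is $(\dec_C(f\,\enc_B(a)))_{a\in\sem B}$. The required properties
follow from the induction hypothesis. At $\D B$, with $X=\sem B$, put
\[
\enc_{\D B}(\tau)=\map[\enc_B(a)]_a\ s_\tau,\qquad
\dec_{\D B}\,p=d_X\,(\map\dec_B\,p),
\]
where $s_\tau$ is the symbol for $\tau\in TX$. The first term is related to
$\tau$ by the tree with root $s_\tau$ and leaves $(\enc_B(a),a)$. For the
second, let $\theta$ relate $p$ to $\tau$, and let $\theta'\in F_\Sigma X$ be
its relabelling by $\pi_2$. Then $\map\dec_B\,p\equiv\ev\,\theta'$
by~\eqref{eq:ev}, so $\dec_{\D B}\,p\equiv\ev_T\,\theta'=\tau$
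by~\eqref{eq:ax}.

Let $E=\lambda y.\,(\dec_A\,y=\sem t)$. Then $E\,t\equiv\true$ and
$E\,u\equiv\false$. Fix derivations of these two equations. They use only
finitely many of the axioms~\eqref{eq:ax}.

\emph{Realizing the axioms}. We choose a probe $\Delta\vdash\chi$, and terms
in context $\Delta$ for the constants, so that these finitely many axioms
follow from $\chi=\true$.

If $T1=\emptyset$, then every $TX$ is empty and $L$ lacks $\kw R$. So $\Sigma$
is empty and there are no axioms. Take $\chi^\emptyset$ and
$d_X=k\circ\map(\lambda\_.\,())$.

Otherwise $TX\neq\emptyset$ for all $X\neq\emptyset$. If
$\emptyset\notin\mathcal X$, take $\chi_n$; this is the case that occurs when
$A$ is $0$-free. If $\emptyset\in\mathcal X$ and $T\emptyset\neq\emptyset$,
take $\chi_n^e$; only in this case does $\Sigma$ have nullary symbols. If
$\emptyset\in\mathcal X$ and $T\emptyset=\emptyset$, take $\chi_n^k$ and
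$d_\emptyset=k$; there are no axioms for $d_\emptyset$, since
$F_\Sigma\emptyset$ is empty.

In all three cases, substitute for the symbols of $\Sigma$ as in
Lemma~\ref{lem:code}. Choose $n$ so large that $\bar\omega\theta\in\Theta$ for
all $\omega$ and all trees $\theta$ in the axioms used. For each
$X\in\mathcal X$ with $TX\neq\emptyset$, joint injectivity gives a function
$f_X$ from tuples of elements of $\Theta$ to $TX$ such that
$f_X((\bar\omega\theta)_\omega)=\ev_T\,\theta$ for those trees. Put
\[
d_X=\lambda y.\,f_X\bigl((d\,(\omega\,y))_\omega\bigr).
\]
From $\chi=\true$ we derive each of its conjuncts, hence
$d\,(\ev\,\theta')=\theta'$ for all $\theta'\in\Theta$, and hence the axioms.

After these substitutions, $E\,t=\true$ and $E\,u=\false$ follow from
$\chi=\true$. By Lemma~\ref{lem:ded}, the term
$\kw{sep}=\lambda y.\,\chi\wedge E\,y$ is as required.
\end{proof}

\begin{theorem}[Complete models with sums]\label{thm:main}
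A class of models of $L^+$ is complete if and only if it passes $\chi_n^k$ and
$\chi_n^e$ for all $n$ and, when $L$ lacks $\kw R$, also $\chi^\emptyset$. It is
complete at all $0$-free types if and only if it passes $\chi_n$ for all $n$.
\end{theorem}
\begin{proof}
The conditions are necessary by Lemma~\ref{lem:free}, since the context of
$\chi_n$ is $0$-free. Conversely, suppose that the class validates an
unprovable equation $t=u$. By Theorem~\ref{thm:sep} it validates $\chi=\false$
for some probe $\chi$, which is some $\chi_n$ if the type is $0$-free. Finally,
a class that fails $\chi_n$ also fails $\chi_n^k$.
\end{proof}

No kind of probe can be dropped from the first criterion, because a model on
sets passes at most one of $\chi^k_n$, $\chi^e_{n'}$ and $\chi^\emptyset$. Nor
do finitely many probes suffice. By Lemma~\ref{lem:fin} they are passed by
finitely many models on finite sets, and these fail $\chi_n$ once $|\Theta|$
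exceeds each $|TY|$.

\begin{corollary}[Test types with sums]
If $L$ has $\kw J$, a class of models of $L^+$ is complete at all $0$-free
types if and only if it is complete at $\D2\to(\D1\to2)\to2$. A class of models
of $\ML^+$ is complete if and only if it is complete at
$(\D0+(\D0\to0))\to\D2\to(\D1\to2)\to2$.
\end{corollary}
\begin{proof}
Given $d':\D1\to2$, let $d\,y$ be the first $\theta\in\Theta$ for which
$d'(y*\ev\,\theta)$ is true, with any default value. After this substitution a
probe is still not provably false: in the free model, let $d'$ test whether
the two immediate subtrees are equal. Abstracting the context gives a term of
the stated type. For the second type, we return $\false$ in the branch of the
sum that the probe does not use. Completeness at the stated type thus implies
that the probe is passed.
\end{proof}

\begin{corollary}[State and continuations]
\leavevmode
\begin{enumerate}
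\item The monads $S\to X\times S$ and $S\to(X+1)\times S$ on sets are together
  complete for $\ML^+$. Here $S$ may range over finite sets or be fixed as
  $\mathbb N$.
\item The monads $S\to X\times S$ alone are complete at $0$-free types, and
  for $\ML$. So are the continuation monads $(X\to S)\to S$.
\item The continuation monads on sets are not complete for $\ML^+$, and
  neither is any single monad on sets.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $S$ be $\{0,\dots,2^{n+1}-1\}$ or $\mathbb N$. Let
$b(j)=(j\bmod2,\lfloor j/2\rfloor)$, and let $e$ fail without changing the
state. Started in a state $j$ with $2^n\leq j<2^{n+1}$, a tree of height at
most $n$ follows the path given by the low bits of $j$. The final state
reveals the length of the path, and the result reveals whether it ends in $e$.
So the value of a tree determines the tree. The first monad therefore passes
$\chi_n^k$, and the second passes $\chi_n^e$.

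For continuations, let $S\supseteq\Theta$, and let $b$ send $\kappa:2\to S$ to
the tree $\kappa(\true)*\kappa(\false)$ whenever this is defined and lies in
$\Theta$. Applying the value of $\theta\in\Theta$ to the continuation that
returns the leaf gives back $\theta$, so $\chi_n$ is passed. Completeness for
$\ML$ follows in both cases because $\ML^+$ is conservative over $\ML$: the
models of Theorem~\ref{thm:finite} have coproducts.

A continuation monad with $T\emptyset=\emptyset$ has $S=\emptyset$ and
$|T1|=1$, so no continuation monad passes $\chi_1^k$. No monad on sets passes
both $\chi_1^k$ and $\chi_1^e$.
\end{proof}

\noindent\emph{Possible worlds with sums}.
A \emph{cover frame} is an $L$-frame with a Grothendieck topology on the
opposite of its category of worlds, such that $\D$ takes sheaves to sheaves.
Its sheaves form a model of $L^+$. The clauses for $1$, $\times$, $\to$ and
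$\D$ are unchanged, while sums need only be decided on a cover. The trivial
topology gives Kripke's pointwise clause for sums.

\begin{corollary}[Possible-world completeness with sums]\label{cor:cover}
For each $L$ there is a single countable cover frame that is complete for
$L^+$.
\end{corollary}
\begin{proof}
Given a signature $\Sigma$, take the natural numbers as worlds, and let
$R_i(w,w')$ be the set of functions from $w'$ to $w$. Let $R_m(w,v)$ be the
set of $w$-tuples of trees in $F_\Sigma1$ with $v$ leaves in total, numbered
from left to right. The function $\incl m$ sends each leaf to the position of
its tree. The tuple $i\cdot m$ is $(m_{i(j)})_{j<w'}$, and $i^m$ sends each of
its leaves to the leaf of $m$ of which it is a copy. Where required,
$\varepsilon$ is the tuple of bare leaves, and $mm'$ grafts the trees of $m'$
onto the leaves of $m$ using $\bind$. Copying commutes with grafting, and
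grafting is associative and respects the order of leaves, so the frame laws
hold.

Let the jointly surjective families be the covers. The sheaves are then, up to
isomorphism, the presheaves $w\mapsto X^w$, and they form a category
equivalent to that of sets. A tree in $F_\Sigma X$ is a tree in $F_\Sigma1$
with a labelling of its leaves. Hence
\[
\textstyle\sum_vR_m(w,v)\times X^v\ \cong\ (F_\Sigma X)^w,
\]
naturally in $w$ and compatibly with the modal operations. So this is a cover
frame whose model is equivalent to $F_\Sigma$.

Now take the disjoint union of the frames for three signatures: one with
countably infinitely many symbols of every arity, one with countably
infinitely many of every positive arity, and the empty one. Its model is the
product of the three free models. As in Lemma~\ref{lem:free} it passes every
probe, and Theorem~\ref{thm:main} applies.
\end{proof}

In contrast to Theorem~\ref{thm:finite}, both covers and infinite frames are
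now necessary.

\begin{proposition}[Incompleteness of finite frames with sums]
In context $x:\D2,\ f:\D2\to2$, the equation
\[
f\,x\wedge\neg f(\map(\lambda\_.\,\true)\,x)
    \wedge\neg f(\map(\lambda\_.\,\false)\,x)\ =\ \false
\]
is not provable in $L^+$. It is valid in every cover frame that is finite or
has the trivial topology.
\end{proposition}
\begin{proof}
The equation fails in the free model on a binary symbol $b$, at $x=b$.

In a cover frame, the sections of the sheaf $2$ at $w$ form a Boolean algebra
$2_w$, and transport is a homomorphism. Call $w$ \emph{live} if
$\true\neq\false$ in $2_w$. Every section is locally $\true$ or $\false$, and a
section that is locally $\false$ is $\false$. So every section $c\neq\false$
becomes $\true$ along some arrow to a live world.

Suppose that the equation fails. Then its left side is $\true$ for some $x$
and $f$ at a live world $w_0$. Let $i$ be an arrow from $w_0$ to a live world
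$w$, and write $x|i=(m,\beta)$ with $m\in R_m(w,v)$ and $\beta\in2_v$. Since
$f$ distinguishes $(m,\beta)$ from $(m,\true)$ and from $(m,\false)$, we have
\begin{equation}\label{eq:nonconst}
\beta\notin\{\true,\false\}.
\end{equation}
For the trivial topology this is impossible.

If the frame is finite, then so is each $2_w$, since sheafification over a
finite category preserves finiteness. Choose $i$ so that $2_w$ is as large as
possible. Let $c$ be an atom of $2_w$, and let $j$ be an arrow to a live world
with $c|j=\true$. Transport along $j^m$ takes $c|\incl m$ to $\true$, because
$\incl m;j^m=j;\incl(j\cdot m)$. It takes $\beta$ to a section other than
$\true$ and $\false$, by~\eqref{eq:nonconst} applied to $i;j$. Hence
$c|\incl m$ meets both $\beta$ and $\neg\beta$. So $2_v$ has at least twice as
many atoms as $2_w$, and the arrow $i;\incl m$ contradicts the choice of $i$.
\end{proof}

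\section{Related and further work}

The calculi, the frames and the normalization theorem are due to
Valliappan~\cite{Val}, who extended the Kripke semantics of Mitchell and
Moggi~\cite{MM}. Theorem~\ref{thm:finite} implies his completeness theorem.
His later work on cover semantics~\cite{ValCover}, which builds on
Goldblatt's~\cite{Goldblatt}, includes disjunction and falsity and yields
normalization algorithms. Its completeness theorems concern the provability of
formulas, whereas ours concern the equality of proofs. Our requirement that
$\D$ preserve sheaves plays the role of Goldblatt's localization condition.

\emph{Completeness without modalities}. Friedman~\cite{Friedman} proved that
sets are complete for the simply-typed lambda calculus. Statman~\cite{Statman}
proved the finite model property and the 1-section theorem, which reduces
completeness to the type $(\iota\to\iota\to\iota)\to\iota\to\iota$.
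Simpson~\cite{Simpson} showed that a cartesian closed category is complete if
and only if it is not a preorder; see also Do\v sen and Petri\'c~\cite{DP}.
Theorems~\ref{thm:test} and~\ref{thm:main} are the modal counterparts of these
results. For sums, completeness in sets is due to Dougherty and
Subrahmanyam~\cite{DS}, and the extension to finite sets and the empty type to
Scherer~\cite{Scherer}.

\emph{State and continuations}. Hasegawa~\cite{Hasegawa} and M\o gelberg and
Staton~\cite{MS} prove full completeness of continuation-passing and
state-passing translations from call-by-value calculi into linear ones. Their
theorems concern particular translations and include definability. Ours concern
equations only, but apply to every class of models.

\emph{Techniques}. The terms $\dn$ and $\up$ are internal versions of the
reification and reflection of Berger and Schwichtenberg~\cite{BS}, and the use
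of an effect to generate names during reification appears in
Filinski~\cite{Fil01}. The passage from $b:\D2$ to the operation $*$ is Plotkin
and Power's correspondence between generic effects and algebraic
operations~\cite{PP}.

\emph{Further work}. The results of~\cite{Val} are mechanized and ours are not.
Our treatment of sums rests on Scherer's theorem and does not produce canonical
normal forms. It also remains to be seen whether the criterion for a monad on
sets can be weakened so that the binary operation may depend on the pair of
trees to be separated.

\end{document}
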